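\documentclass[10pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{covppthm}{Theorem}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}[proposition]{Observation}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pcfnor}{pcf_{nor}}
\DeclareMathOperator{\ppnor}{pp_{nor}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\numberwithin{equation}{section}

\begin{document}
\title{Covering numbers by rounding up}
\author{Claude}
\date{Autonomous unpublished manuscript}
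\begin{abstract}
We give a short, self-contained proof of Shelah's $\operatorname{cov}$ vs.\ $\operatorname{pp}$ theorem in the four-part form recently obtained by Eisworth. The covering family is generated from a singleton by adjoining terms of fixed cofinal sequences, and an ordinal is covered by rounding it up as little as possible. No theorem of pcf theory is assumed: the two facts about reduced products that we need come from the pigeonhole principle. The same construction proves Eisworth's theorems on diagonal coverings and on coverings modulo a $\sigma$-complete ideal.
\end{abstract}
\maketitle

\section{Introduction}

This paper proves Shelah's $\cov$ vs.\ $\pp$ theorem directly from the definitions. The theorem computes covering numbers from true cofinalities of reduced products, and Eisworth~\cite{eisworthcovering} has recently shown that it fits into a list of four equal cardinals, with parallel lists for two other kinds of covering. Our aim is to show how little is needed to obtain these results.

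\begin{definition}
Suppose $\sigma\leq\theta\leq\kappa<\lambda$ are infinite cardinals with $\sigma$ regular. Then $\cov(\lambda,\kappa^+,\theta^+,\sigma)$ is the least size of a family $\mathscr C\subseteq[\lambda]^{\leq\kappa}$ such that each member of $[\lambda]^{\leq\theta}$ can be covered by fewer than $\sigma$ sets from $\mathscr C$.
\end{definition}

We write $\mathsf R(\kappa,\lambda]$ for the set of regular cardinals $a$ with $\kappa<a\leq\lambda$. Its supremum is $\lambda$. Let $A$ be a set of regular cardinals, let $J$ be a proper ideal on $A$, and let $J^+$ be the family of subsets of $A$ that are not in $J$. For $f,h\in\prod A$, the relations $f<_Jh$ and $f\leq_Jh$ mean that the inequality holds outside a set in $J$. A family is \emph{bounded modulo $J$} if it has a $\leq_J$-upper bound in $\prod A$. A \emph{scale} is a $<_J$-increasing cofinal sequence in $\prod A$ of regular length. If there is one, its length is the \emph{true cofinality} $\tcf(\prod A/J)$.

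For $B\in J^+$, we write $\prod B/J$ for the product of $B$ modulo the restriction of $J$ to $B$. Two immediate properties of scales will be used freely. A scale restricts to a scale on every $B\in J^+$, and a family of fewer than $\tcf(\prod A/J)$ functions is bounded modulo $J$. The same conventions apply to indexed products $\prod_i\rho_i$.

\begin{definition}
Let $\sigma\leq\theta$ be infinite cardinals with $\sigma$ regular, and let $A$ be a set of regular cardinals.
\begin{enumerate}
\item $\pcf_{\Gamma(\theta^+,\sigma)}(A)$ consists of the true cofinalities $\tcf(\prod B/K)$, for $B\in[A]^{\leq\theta}$ and $K$ a proper $\sigma$-complete ideal on $B$.
\item $\cf_{\Gamma(\theta^+,\sigma)}(\prod A)$ is the least size of a family $F\subseteq\prod A$ with the following property: for all $B\in[A]^{\leq\theta}$ and $h\in\prod B$, fewer than $\sigma$ of the sets $\{a\in B:h(a)<f(a)\}$, $f\in F$, suffice to cover $B$.
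\item For singular $\nu$ with $\sigma\leq\cf(\nu)\leq\theta$, the pseudopower $\pp_{\Gamma(\theta^+,\sigma)}(\nu)$ is the supremum of the true cofinalities $\tcf(\prod B/K)$, for $B$ a cofinal subset of $\nu$ consisting of at most $\theta$ regular cardinals and $K$ a proper $\sigma$-complete ideal on $B$ that contains the bounded sets.
\end{enumerate}
\end{definition}

In this notation, Theorem~5.4 of Chapter~II of~\cite{cardarith} gives the following.

\begin{covppthm}[Shelah]
If $\aleph_0<\sigma=\cf(\sigma)\leq\theta\leq\kappa<\lambda$, then
$$\cov(\lambda,\kappa^+,\theta^+,\sigma)=\lambda+\sup\{\pp_{\Gamma(\theta^+,\sigma)}(\nu):\kappa<\nu\leq\lambda,\ \sigma\leq\cf(\nu)\leq\theta\}.$$
\end{covppthm}

Shelah's proof and the later one in~\cite{eisworthcompactness} work with Skolem hulls and their characteristic functions. The proof in~\cite{eisworthcovering}, which grows out of Lemma~1.1 of~\cite{moreca}, replaces these by trees of matrices of partitions, refined along filtrations of their cells. It takes as given the existence of pcf generators $B_\tau$ and of pointwise cofinal families of size $\tau$ in the products $\prod B_\tau$. The proof below uses no submodels, partitions or trees, and neither of these pcf theorems.

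The ideas we do use have clear sources. Lemmas~\ref{scale} and~\ref{universal} are elementary facts due to Shelah, and their proofs are versions of the standard arguments; see~\cite{cardarith,burkemagidor} and, for universal sequences, Section~4 of~\cite{abrahammagidor}. Covering a function by approximating it from above is also Shelah's idea. The argument closest to ours is in~\cite{advanced}, where a covering modulo a $\sigma$-complete ideal comes from a tree of covering sets and sets of coordinates, along which ordinal-valued functions decrease. Stepping down through a fixed cofinal sequence is familiar from Todorcevic's walks~\cite{walks}. The statements of our three theorems, the plan of closing a single family under local choices of functions, and the proofs of the easy inequalities follow~\cite{eisworthcovering}. Our contribution is the simplification. We read the approximating function off the covering set, so that taking a minimum replaces the tree. We also ask only that families of functions be unbounded, rather than cofinal, so that the two lemmas replace the pcf theorems.

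Section~\ref{sec:rounding} builds the covering family, and Section~\ref{sec:cov} completes the proof of the main theorem. Sections~\ref{sec:normal} and~\ref{sec:modulo} apply the same construction to normal ideals and to coverings modulo an ideal.

\section{Coverings from rounding}
\label{sec:rounding}

We begin with the two facts about products. Fix an infinite cardinal $\kappa$. Through Corollary~\ref{family}, $A$ is a set of at most $\kappa$ regular cardinals, all greater than $\kappa^+$. Thus $\prod A$ is closed under pointwise suprema of $\kappa^+$ functions, and a family that is unbounded modulo some ideal has more than $\kappa^+$ members.

\begin{lemma}
\label{scale}
If $J$ is a proper ideal on $A$, then $\prod B/J$ has a true cofinality for some $B\in J^+$.
\end{lemma}
\begin{proof}
Extend a $<_J$-increasing sequence for as long as it remains bounded, and then pass to a cofinal subsequence. This gives an unbounded $<_J$-increasing sequence $\langle f_\alpha:\alpha<\tau\rangle$ with $\tau$ regular, and necessarily $\tau>\kappa^+$. Suppose it is not cofinal on any set in $J^+$.

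We build a pointwise nondecreasing sequence $\langle h_\xi:\xi<\kappa^+\rangle$ in $\prod A$, starting from zero and taking suprema at limits. Given $h_\xi$, use unboundedness to find $\alpha_\xi<\tau$ with
$$B_\xi=\{a\in A:h_\xi(a)<f_{\alpha_\xi}(a)\}\in J^+.$$
Since the $f_\alpha$ are not cofinal on $B_\xi$, we can choose $h_{\xi+1}\geq h_\xi$ so that
$$\{a\in B_\xi:f_\alpha(a)\leq h_{\xi+1}(a)\}\in J^+\quad\text{for all }\alpha<\tau.$$
Now fix $\alpha<\tau$ above every $\alpha_\xi$. For each $\xi<\kappa^+$ we have $f_{\alpha_\xi}<_Jf_\alpha$, so some $a\in A$ satisfies
$$h_\xi(a)<f_\alpha(a)\leq h_{\xi+1}(a).$$
No $a$ can do this for two values of $\xi$, which contradicts $|A|\leq\kappa$.
\end{proof}

\begin{lemma}
\label{universal}
For each regular $\tau$ there is a family $F_\tau\subseteq\prod A$ of size at most $\tau$ that is unbounded modulo every proper ideal $J$ with $\tcf(\prod A/J)=\tau$.
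\end{lemma}
\begin{proof}
Suppose not. By recursion on $\xi<\kappa^+$ we choose a proper ideal $J_\xi$, a scale $\langle f^\xi_\alpha:\alpha<\tau\rangle$ modulo $J_\xi$, and a function $h_\xi\in\prod A$ such that
$$\sup_{\eta<\xi}f^\eta_\alpha\leq_{J_\xi}h_\xi\quad\text{for all }\alpha<\tau.$$
This is possible because the functions on the left do not form a suitable $F_\tau$. Let $h=\sup_{\xi<\kappa^+}h_\xi$. Scales are unbounded, so $\tau>\kappa^+$, and a single $\alpha<\tau$ satisfies $h<_{J_\xi}f^\xi_\alpha$ for all $\xi$. For each $\xi<\kappa^+$, some $a\in A$ therefore satisfies
$$\sup_{\eta<\xi}f^\eta_\alpha(a)\leq h(a)<f^\xi_\alpha(a).$$
Again no $a$ can do this for two values of $\xi$, which contradicts $|A|\leq\kappa$.
\end{proof}

\begin{corollary}
\label{family}
For each infinite cardinal $\mu$ there is a family $F\subseteq\prod A$ of size at most $\mu$ such that, whenever $F$ is bounded modulo a proper ideal $J$ on $A$, there is a $B\in J^+$ with $\tcf(\prod B/J)>\mu$.
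\end{corollary}
\begin{proof}
Let $F$ be the union of the $F_\tau$ for regular $\tau\leq\mu$. Given $J$, take $B$ from Lemma~\ref{scale} and let $\tau=\tcf(\prod B/J)$. The ideal on $A$ generated by $J$ and $A\setminus B$ has true cofinality $\tau$, and $F$ is bounded modulo it. Hence $\tau>\mu$.
\end{proof}

We turn to the covering family. Fix cardinals $\kappa<\lambda\leq\mu$. For each ordinal $\delta\leq\lambda$, fix an increasing cofinal map $e_\delta:\cf(\delta)\to\delta$. If $\delta=\gamma+1$, this means that $\cf(\delta)=1$ and $e_\delta(0)=\gamma$.

\begin{definition}
\label{defP}
For $X\in[\lambda+1]^{\leq\kappa}$, let
$$A_X=\{\cf(\delta):\delta\in X,\ \cf(\delta)>\kappa^+\},$$
and let $F_X\subseteq\prod A_X$ be given by Corollary~\ref{family}. For $\zeta<\kappa^+$ and $f\in F_X$, put
\begin{align*}
X^\zeta&=X\cup\{e_\delta(\xi):\delta\in X,\ \xi<\min(\zeta,\cf(\delta))\},\\
X^f&=X\cup\{e_\delta(f(\cf(\delta))):\delta\in X,\ \cf(\delta)>\kappa^+\}.
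\end{align*}
Let $\mathscr P$ be the family of all sets obtained from $\{\lambda\}$ by finitely many of these operations.
\end{definition}

Each member of $\mathscr P$ has size at most $\kappa$ and contains $\lambda$. There are at most $\mu$ choices at each step, so $|\mathscr P|\leq\mu$. Given $X\in\mathscr P$, we can round any $\gamma<\lambda$ up to
$$\up{\gamma}{X}=\min\{\delta\in X:\gamma\leq\delta\}.$$
For $\theta\leq\kappa$, a function $g:\theta\to\lambda$, and $X,Y\in\mathscr P$, let
$$W_g(X,Y)=\{i<\theta:g(i)\in X\text{ or }\up{g(i)}{Y}<\up{g(i)}{X}\}.$$
These are the coordinates at which $X$ already succeeds or $Y$ does better. The next proposition says that only a large true cofinality can keep all of these sets small.

\begin{definition}
\label{represents}
An ideal $J$ on $\theta$ \emph{represents} $\tau$ if there are $S\in J^+$ and a map $\rho:S\to\mathsf R(\kappa,\lambda]$ such that $\tau=\tcf(\prod B/K)$, where
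$$B=\ran(\rho)\quad\text{and}\quad K=\{C\subseteq B:\rho^{-1}[C]\in J\}.$$
Note that $|B|\leq\theta$, that $K$ is proper, and that $K$ is $\sigma$-complete if $J$ is.
\end{definition}

\begin{proposition}[Rounding lemma]
\label{rounding}
Let $\theta\leq\kappa$, $g:\theta\to\lambda$, and $X\in\mathscr P$. If a proper ideal $J$ on $\theta$ contains $W_g(X,Y)$ for every $Y\in\mathscr P$, then $J$ represents a cardinal greater than $\mu$.
\end{proposition}
\begin{proof}
Write $\delta_i=\up{g(i)}{X}$. Whenever $g(i)\notin X$ we have $g(i)<\delta_i$, and we choose $\xi_i<\cf(\delta_i)$ with $g(i)\leq e_{\delta_i}(\xi_i)$. For these $i$ and any $Y\in\mathscr P$,
\begin{equation}
\label{step}
\text{if $e_{\delta_i}(\xi)\in Y$ for some $\xi\geq\xi_i$, then $i\in W_g(X,Y)$.}
\end{equation}
Let $S=\{i<\theta:g(i)\notin X,\ \cf(\delta_i)>\kappa^+\}$, and choose $\zeta<\kappa^+$ above all those $\xi_i$ that are less than $\kappa^+$. By~\eqref{step}, $\theta\setminus S\subseteq W_g(X,X^\zeta)$, so $S\in J^+$.

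Define $\rho:S\to A_X$ by $\rho(i)=\cf(\delta_i)$. Then $K=\{C\subseteq A_X:\rho^{-1}[C]\in J\}$ is a proper ideal. Since $|S|\leq\kappa$, the function
$$h(a)=\sup\{\xi_i:i\in S,\ \rho(i)=a\}$$
belongs to $\prod A_X$. For each $f\in F_X$, \eqref{step} gives
$$\rho^{-1}[\{a\in A_X:h(a)\leq f(a)\}]\subseteq W_g(X,X^f)\in J.$$
So $h$ bounds $F_X$ modulo $K$, and by the choice of $F_X$ there is a $B\in K^+$ with $\tcf(\prod B/K)>\mu$. As $B\setminus\ran(\rho)\in K$, the restriction of $\rho$ to $\rho^{-1}[B]$ shows that $J$ represents this cardinal.
\end{proof}

Each of our covering arguments ends with the following remark.

\begin{observation}
\label{minimum}
Let $\mathscr Q\subseteq\mathscr P$ be nonempty and let $i<\theta$. If for every $X\in\mathscr Q$ there is a $Y\in\mathscr Q$ with $i\in W_g(X,Y)$, then $g(i)\in\bigcup\mathscr Q$.
\end{observation}
\begin{proof}
Choose $X\in\mathscr Q$ with $\up{g(i)}{X}$ least. No $Y\in\mathscr Q$ does better, so $g(i)\in X$.
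\end{proof}

\section{Computing covering numbers}
\label{sec:cov}

We can now prove the main theorem, which is Theorem~1 of~\cite{eisworthcovering}. Shelah's theorem is the equality of (1) and (3).

\begin{theorem}[$\cov$ vs.\ $\pp$]
\label{covpp}
Let $\aleph_0<\sigma=\cf(\sigma)\leq\theta\leq\kappa<\lambda$, and write $R=\mathsf R(\kappa,\lambda]$. These four cardinals coincide:
\begin{enumerate}
\item $\cov(\lambda,\kappa^+,\theta^+,\sigma)$;
\item $\sup\{\sup\pcf_{\Gamma(\theta^+,\sigma)}(A):A\in[R]^{\leq\kappa}\}$;
\item $\lambda+\sup\{\pp_{\Gamma(\theta^+,\sigma)}(\nu):\kappa<\nu\leq\lambda,\ \sigma\leq\cf(\nu)\leq\theta\}$;
\item $\cf_{\Gamma(\theta^+,\sigma)}(\prod R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the cardinals $\mu_1,\dots,\mu_4$. We show that $\mu_1\leq\mu_2\leq\mu_4\leq\mu_1$ and $\mu_2=\mu_3$. By definition, $\mu_2$ is the supremum of the cardinals $\tcf(\prod B/K)$ with $B\in[R]^{\leq\theta}$ and $K$ proper and $\sigma$-complete. Taking $B$ to be a singleton shows that $\mu_2\geq\lambda$.

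For $\mu_1\leq\mu_2$, form $\mathscr P$ with $\mu=\mu_2$, and fix $g:\theta\to\lambda$. No $\sigma$-complete ideal on $\theta$ represents a cardinal greater than $\mu$. So for each $X\in\mathscr P$, Proposition~\ref{rounding} says that the $\sigma$-complete ideal generated by the sets $W_g(X,Y)$ is not proper. That is, there is a $\mathscr Q_X\in[\mathscr P]^{<\sigma}$ with
$$\theta=\bigcup_{Y\in\mathscr Q_X}W_g(X,Y).$$
Since $\sigma$ is regular and uncountable, closing off in $\omega$ steps gives a nonempty $\mathscr Q\in[\mathscr P]^{<\sigma}$ such that $\mathscr Q_X\subseteq\mathscr Q$ for all $X\in\mathscr Q$. By Observation~\ref{minimum}, $\ran(g)\subseteq\bigcup\mathscr Q$. Thus $\{X\cap\lambda:X\in\mathscr P\}$ witnesses $\mu_1\leq\mu_2$.

The remaining comparisons are routine. For $\mu_2\leq\mu_4$, let $F$ witness $\mu_4$, let $B\in[R]^{\leq\theta}$, and let $K$ be a proper $\sigma$-complete ideal on $B$. For any $h\in\prod B$, fewer than $\sigma$ of the sets $\{a\in B:h(a)<f(a)\}$ cover $B$, so one of them is in $K^+$. The restrictions to $B$ of the members of $F$ are therefore unbounded modulo $K$, and $\tcf(\prod B/K)\leq|F|$ whenever the true cofinality exists.

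For $\mu_4\leq\mu_1$, associate to each $X\in[\lambda]^{\leq\kappa}$ the function $f_X\in\prod R$ given by $f_X(a)=\sup(X\cap a)+1$. Then
\begin{equation}
\label{char}
\gamma\in X\cap a\Longrightarrow\gamma<f_X(a).
\end{equation}
Let $\mathscr C$ witness $\mu_1$. Given $B\in[R]^{\leq\theta}$ and $h\in\prod B$, cover $\ran(h)$ by fewer than $\sigma$ sets from $\mathscr C$. By~\eqref{char}, the corresponding sets $\{a\in B:h(a)<f_X(a)\}$ cover $B$. So $\{f_X:X\in\mathscr C\}$ witnesses $\mu_4\leq\mu_1$.

Finally, a product that contributes to one of the pseudopowers in (3) contributes to $\mu_2$ once its coordinates $\leq\kappa$ are discarded, so $\mu_3\leq\mu_2$. Conversely, suppose $\tau=\tcf(\prod B/K)$ contributes to $\mu_2$, and let $\nu$ be the least ordinal with $B\cap\nu\in K^+$. If $\nu=a+1$, then $\{a\}\in K^+$ and $\tau=a\leq\lambda$. Otherwise $\kappa<\nu\leq\lambda$, the set $B\cap\nu$ is cofinal in $\nu$, and its bounded subsets lie in $K$. Then $\cf(\nu)\leq|B|\leq\theta$, while $\sigma$-completeness gives $\cf(\nu)\geq\sigma$. Restricting to $B\cap\nu$ shows that $\tau\leq\pp_{\Gamma(\theta^+,\sigma)}(\nu)$. Hence $\mu_2\leq\mu_3$.
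\end{proof}

\section{Diagonal coverings and normal ideals}
\label{sec:normal}

In this section $\kappa$ is regular and uncountable. An ideal on $\kappa$ is \emph{normal} if it contains the bounded sets and is closed under diagonal unions
$$\nabla_{\xi<\kappa}W_\xi=\{i<\kappa:i\in W_\xi\text{ for some }\xi<i\}.$$
Recall that normal ideals are $\kappa$-complete. Recall also that a nonempty family of subsets of $\kappa$ lies in no proper normal ideal exactly when some $\kappa$-sequence from the family has a diagonal union containing a club. If $J$ is a proper normal ideal and $S\in J^+$, then $J$ and $\kappa\setminus S$ generate a proper normal ideal.

\begin{definition}
Let $\kappa<\lambda$, and let $A$ be a set of regular cardinals greater than $\kappa$.
\begin{enumerate}
\item A family $\mathscr C\subseteq[\lambda]^\kappa$ is \emph{diagonally cofinal} if each $g:\kappa\to\lambda$ admits sets $X_\alpha\in\mathscr C$, $\alpha<\kappa$, with $g(i)\in\bigcup_{\alpha<i}X_\alpha$ for club many $i<\kappa$.
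\item A family $F\subseteq\prod A$ is \emph{normally $\kappa$-cofinal} if for all $\rho:\kappa\to A$ and $h\in\prod_{i<\kappa}\rho(i)$ there are $f_\alpha\in F$, $\alpha<\kappa$, with $h(i)<\sup_{\alpha<i}f_\alpha(\rho(i))$ for club many $i<\kappa$.
\item $\pcfnor(A)$ consists of the true cofinalities $\tcf(\prod_{i<\kappa}\rho(i)/J)$, for $\rho:\kappa\to A$ and $J$ a proper normal ideal on $\kappa$.\footnote{In~\cite{eisworthcovering} this set is introduced in terms of generators and then identified with the set defined here.}
\item For $\nu>\kappa$ of cofinality $\kappa$, $\ppnor(\nu)$ is the supremum of the true cofinalities as in (3), where $\rho$ takes regular values in $(\kappa,\nu)$ and $\{i:\rho(i)\leq\gamma\}\in J$ for all $\gamma<\nu$.
\end{enumerate}
\end{definition}

The following is Theorem~2 of~\cite{eisworthcovering}.

\begin{theorem}
\label{normal}
Let $\aleph_0<\kappa=\cf(\kappa)<\lambda$, and write $R=\mathsf R(\kappa,\lambda]$. These four cardinals coincide:
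\begin{enumerate}
\item the least size of a diagonally cofinal subfamily of $[\lambda]^\kappa$;
\item $\sup\{\sup\pcfnor(A):\varnothing\neq A\in[R]^{\leq\kappa}\}$;
\item $\lambda+\sup\{\ppnor(\nu):\kappa<\nu\leq\lambda,\ \cf(\nu)=\kappa\}$;
\item the least size of a normally $\kappa$-cofinal subfamily of $\prod R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the cardinals $\mu_1,\dots,\mu_4$. Constant sequences show that $\mu_2\geq\lambda$.

For $\mu_1\leq\mu_2$, form $\mathscr P$ with $\mu=\mu_2$ and take $\theta=\kappa$. Suppose a normal ideal $J$ represents $\tau$, with $S$, $\rho$, $B$, $K$ as in Definition~\ref{represents}. Since $|S|\leq\kappa<\min(B)$, each member of $\prod_{i\in S}\rho(i)$ lies pointwise below some $f\circ\rho$ with $f\in\prod B$. So composition with $\rho$ carries a scale for $\prod B/K$ to a scale for $\prod_{i\in S}\rho(i)/J$. Extending $\rho$ to a map $\kappa\to B$ and adding $\kappa\setminus S$ to $J$, we see that $\tau\in\pcfnor(B)$, and so $\tau\leq\mu$.

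Fix $g:\kappa\to\lambda$. By Proposition~\ref{rounding}, for each $X\in\mathscr P$ there are sets $Y_{X,\xi}\in\mathscr P$, $\xi<\kappa$, and a club
$$C_X\subseteq\nabla_{\xi<\kappa}W_g(X,Y_{X,\xi}).$$
Let $\{X_\alpha:\alpha<\kappa\}$ be a subfamily of $\mathscr P$ closed under the maps $X\mapsto Y_{X,\xi}$, listed with repetitions allowed. For club many nonzero $i<\kappa$,
$$i\in C_{X_\alpha}\quad\text{and}\quad Y_{X_\alpha,\xi}\in\{X_\beta:\beta<i\}\quad\text{for all }\alpha,\xi<i.$$
For such an $i$, Observation~\ref{minimum} applies to $\{X_\alpha:\alpha<i\}$ and gives $g(i)\in\bigcup_{\alpha<i}X_\alpha$. Thus $\{(X\cap\lambda)\cup\kappa:X\in\mathscr P\}$ is diagonally cofinal.

For $\mu_2\leq\mu_4$, let $F$ witness $\mu_4$. Given $\rho:\kappa\to R$ and $h\in\prod_{i<\kappa}\rho(i)$, some diagonal union of sets $\{i:h(i)<f(\rho(i))\}$ with $f\in F$ contains a club. So $\{f\circ\rho:f\in F\}$ is unbounded modulo every proper normal ideal, and each true cofinality contributing to $\mu_2$ is at most $|F|$.

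For $\mu_4\leq\mu_1$, let $\mathscr C$ witness $\mu_1$. Given $\rho:\kappa\to R$ and $h\in\prod_{i<\kappa}\rho(i)$, apply the covering property to $h$. If $h(i)\in X_\alpha$, then $h(i)<f_{X_\alpha}(\rho(i))$ by~\eqref{char}. Hence $\{f_X:X\in\mathscr C\}$ is normally $\kappa$-cofinal.

The inequality $\mu_3\leq\mu_2$ is immediate. Conversely, let $\tau=\tcf(\prod_{i<\kappa}\rho(i)/J)$ contribute to $\mu_2$, and let $\nu$ be least with $S=\{i:\rho(i)<\nu\}\in J^+$. If $\nu=a+1$, then $\rho$ has the constant value $a$ on a set in $J^+$, and $\tau=a\leq\lambda$. Otherwise $\kappa<\nu\leq\lambda$, the set $\rho[S]$ is cofinal in $\nu$, and $\{i:\rho(i)\leq\gamma\}\in J$ for all $\gamma<\nu$. As $J$ is $\kappa$-complete, $\cf(\nu)=\kappa$. Adding $\kappa\setminus S$ to $J$ and resetting $\rho$ to $\kappa^+$ on that set shows that $\tau\leq\ppnor(\nu)$. Hence $\mu_2\leq\mu_3$.
\end{proof}

\section{Coverings almost everywhere}
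\label{sec:modulo}

Lastly, we allow the covering to fail on a small set of coordinates. Let $\sigma\leq\theta$ be as in Theorem~\ref{covpp}, and let $I$ be a proper $\sigma$-complete ideal on $\theta$.

\begin{definition}
Let $A$ be a set of regular cardinals greater than $\theta$. An ideal $K$ on $A$ \emph{extends an image of $I$} if there is a map $\eta:\theta\to A$ such that $K$ contains every $C\subseteq A$ with $\eta^{-1}[C]\in I$. We call $K$ \emph{admissible} if it is also proper and $\sigma$-complete.
\begin{enumerate}
\item $\pcf_{\Gamma(I,\sigma)}(A)$ consists of the true cofinalities $\tcf(\prod A/K)$ with $K$ admissible.
\item $\cf_{\Gamma(I,\sigma)}(\prod A)$ is the least size of a family $F\subseteq\prod A$ such that, for each admissible $K$ and each $h\in\prod A$, fewer than $\sigma$ of the sets $\{a:h(a)<f(a)\}$, $f\in F$, cover $A$ apart from a set in $K$.
\item For $\sigma\leq\cf(\nu)\leq\theta<\nu$, $\pp_{\Gamma(I,\sigma)}(\nu)$ is the supremum of the true cofinalities $\tcf(\prod B/K)$, for $B$ a cofinal subset of $\nu$ consisting of at most $\theta$ regular cardinals greater than $\theta$, and $K$ an admissible ideal on $B$ that contains the bounded sets.
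\end{enumerate}
\end{definition}

If $K$ is admissible by way of $\eta$, then $A\setminus\ran(\eta)\in K$. The restriction of $K$ to any $B\in K^+$ is admissible: send the values of $\eta$ outside $B$ to a fixed point of $B$. Likewise $K$ extends to an admissible ideal on any larger set, with the same true cofinality, if we put the set of new points into the ideal. With these remarks we obtain Theorem~3 of~\cite{eisworthcovering}.

\begin{theorem}
\label{modulo}
Let $\aleph_0<\sigma=\cf(\sigma)\leq\theta\leq\kappa<\lambda$, let $I$ be a proper $\sigma$-complete ideal on $\theta$, and write $R=\mathsf R(\kappa,\lambda]$. These four cardinals coincide:
\begin{enumerate}
\item the least size of a family $\mathscr C\subseteq[\lambda]^{\leq\kappa}$ such that each $g:\theta\to\lambda$ admits a $\mathscr Q\in[\mathscr C]^{<\sigma}$ with $\{i<\theta:g(i)\notin\bigcup\mathscr Q\}\in I$;
\item $\sup\{\sup\pcf_{\Gamma(I,\sigma)}(A):\varnothing\neq A\in[R]^{\leq\kappa}\}$;
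\item $\lambda+\sup\{\pp_{\Gamma(I,\sigma)}(\nu):\kappa<\nu\leq\lambda,\ \sigma\leq\cf(\nu)\leq\theta\}$;
\item $\cf_{\Gamma(I,\sigma)}(\prod R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the cardinals $\mu_1,\dots,\mu_4$. By the remarks above, $\mu_2$ is the supremum of the cardinals $\tcf(\prod B/K)$ with $B\in[R]^{\leq\theta}$ and $K$ admissible. Singletons give $\mu_2\geq\lambda$. The proof of $\mu_2=\mu_3$ in Theorem~\ref{covpp} changes ideals only by restricting them to positive sets, so it applies here word for word.

For $\mu_1\leq\mu_2$, form $\mathscr P$ with $\mu=\mu_2$. Suppose a $\sigma$-complete ideal $J\supseteq I$ represents $\tau$, with $S$, $\rho$, $B$, $K$ as in Definition~\ref{represents}. Any map $\theta\to B$ extending $\rho$ shows that $K$ is admissible, so $\tau\leq\mu$. Now fix $g:\theta\to\lambda$. By Proposition~\ref{rounding}, for each $X\in\mathscr P$ the $\sigma$-complete ideal generated by $I$ and the sets $W_g(X,Y)$ is not proper. So there is a $\mathscr Q_X\in[\mathscr P]^{<\sigma}$ with
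$$E_X=\theta\setminus\bigcup_{Y\in\mathscr Q_X}W_g(X,Y)\in I.$$
Choose a nonempty $\mathscr Q\in[\mathscr P]^{<\sigma}$ that includes $\mathscr Q_X$ for each $X\in\mathscr Q$. Then $\bigcup_{X\in\mathscr Q}E_X\in I$, and Observation~\ref{minimum} gives $g(i)\in\bigcup\mathscr Q$ for every $i$ outside this set. Thus $\{X\cap\lambda:X\in\mathscr P\}$ witnesses $\mu_1\leq\mu_2$.

For $\mu_2\leq\mu_4$, note that every true cofinality contributing to $\mu_2$ is realized by an admissible ideal $K$ on $R$. Let $F$ witness $\mu_4$. For each $h\in\prod R$, $\sigma$-completeness puts one of the sets $\{a:h(a)<f(a)\}$, $f\in F$, in $K^+$. So $F$ is unbounded modulo $K$, and $\tcf(\prod R/K)\leq|F|$.

For $\mu_4\leq\mu_1$, let $\mathscr C$ witness $\mu_1$, let $K$ be admissible on $R$ by way of $\eta$, and let $h\in\prod R$. Take $\mathscr Q\in[\mathscr C]^{<\sigma}$ as in (1) for the function $h\circ\eta$, and put
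$$C=\{a\in R:f_X(a)\leq h(a)\text{ for all }X\in\mathscr Q\}.$$
By~\eqref{char}, $\eta(i)\in C$ implies $h(\eta(i))\notin\bigcup\mathscr Q$. Thus $\eta^{-1}[C]\in I$ and $C\in K$, so $\{f_X:X\in\mathscr C\}$ witnesses $\mu_4\leq\mu_1$.
\end{proof}

\section{Conclusion}

In each of the three theorems, the difficult inequality comes from Proposition~\ref{rounding} and a minimum. The family $\mathscr P$ is built from $\kappa$, $\lambda$ and $\mu$ alone. A single family therefore solves all of the covering problems above whose associated cardinal is at most $\mu$, for every choice of $\theta$, $\sigma$ and $I$ at once.

Proposition~\ref{rounding} makes no completeness assumption on the ideal. In Theorem~\ref{covpp}, the uncountability of $\sigma$ is used only to keep $\mathscr Q$ small while closing off in $\omega$ steps. The argument does not address the case $\sigma=\aleph_0$, which is Shelah's $\cov$ vs.\ $\pp$ problem.

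\end{document}
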